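\documentclass[journal,11pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,mathtools,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\vv}{\pmb{v}}
\newcommand{\wv}{\pmb{w}}
\newcommand{\zv}{\pmb{z}}
\newcommand{\Xv}{\pmb{X}}
\newcommand{\Yv}{\pmb{Y}}
\newcommand{\Zv}{\pmb{Z}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\dotle}{\mathrel{\dot{\le}}}
\newcommand{\dotge}{\mathrel{\dot{\ge}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

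\title{A Short Proof of the Mismatched Exponents\\ of Noise-Guessing Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyamoto, Combes and Yang determined the random-coding error and complexity exponents of deterministic and randomised noise-guessing decoders with a mismatched metric, over additive memoryless channels.
We give a short, self-contained proof of these four formulas and of their specialisations.
Three of the exponents follow from the first two moments of the rank of the noise sequence.
The fourth, the complexity exponent of the randomised decoder, follows from the Cauchy--Schwarz inequality and a union bound over blocks of a single type class.
Neither type class enumerators nor Chernoff bounds are needed.
A chain of inequalities then shows that any metric with optimal randomised complexity exponent is optimal in the other three exponents too.
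This settles the universal metric and the optimally tilted metric with no separate analysis of their error probabilities.
\end{abstract}

\section{Introduction}

On an additive channel, knowing the noise is as good as knowing the transmitted codeword. A noise-guessing decoder therefore proposes noise sequences one after another, and stops when removing the proposal from the channel output leaves a codeword. In the \emph{deterministic} version, due to Duffy, Li and M\'edard~\cite{duffy}, the proposals follow a list sorted by a decoding metric. In the \emph{randomised} version, introduced by Miyamoto and Yang~\cite{my}, they are independent samples from a distribution proportional to the metric, as in randomised guessing~\cite{salamatian,merhavcohen}.

Each decoder is judged by how often it errs and by how many queries it makes on average. Under random coding, this gives four exponents. The deterministic decoder with matched metric was studied in~\cite{duffy}, and universal metrics in~\cite{joudeh,my}. Error exponents of stochastic decoders with mismatched metrics were found by Scarlett, Martinez and Guill\'en i F\`abregas~\cite{scarlett} and by Merhav~\cite{merhav}.

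The main result of Miyamoto, Combes and Yang~\cite{mcy} is a formula for each of the four exponents, for a general metric depending on the type of the noise. From these, they deduce that the empirical entropy metric is optimal in every respect, and that so is a power of the noise distribution, provided that the power is adapted to the rate.

The longest argument in~\cite{mcy}, and the only proof of that formula known to us, concerns the randomised complexity exponent (Appendix~H there). It first disposes of repeated codewords with a Chernoff bound. It then writes the complexity as an integral of a joint tail probability of type class enumerators~\cite{toolbox}, locates the point at which this probability collapses, and estimates the integral on each side. The core of the randomised error exponent is imported from~\cite{scarlett,merhav}. The best power is found by differentiating in six cases, with another case analysis for its error exponent.

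In this paper we prove the same formulas from three elementary observations.
\begin{enumerate}
\item Once repeated queries are ignored, the randomised decoder also follows a list, and the position of the noise in it has second moment at most three times its squared mean. One lemma then gives both error probabilities and the deterministic complexity up to constant factors (Lemma~\ref{lem:rank}).
\item A random code misses a small set with probability at least $1/2$, and almost certainly meets every block of a partition into slightly larger sets. These two facts bound the randomised complexity from below and from above (Lemma~\ref{lem:blocks}). Distinct blocks contain distinct codewords, so repetitions need no treatment.
\item The four formulas are values of one monotone functional at ordered arguments (Proposition~\ref{prop:chain}). To show that a metric is optimal, it is enough to bound its randomised complexity exponent.
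\end{enumerate}
The only outside results we use are the basic estimates on type classes. The formulas require some regularity of the metric, which is left implicit in~\cite{mcy}. We state it, show that it cannot be dropped, and give the form that the results take without it.

The formulas themselves belong to the works cited above, and several of our tools are also borrowed. Expressing the error probability through a rank is a familiar device~\cite{feder,joudeh,my,razeghi}. For deterministic decoding, the survey~\cite[Section~III]{wang} reports from earlier work that the mean number of queries is approximately the random-coding union bound times the number of syndromes. The Riemann sum in our proof of this relation is that of~\cite[Lemma~6]{mcy}. Our use of second moments is in the manner of Chung and Erd\H{o}s~\cite{chung}, the order of first appearances is the Plackett--Luce order~\cite{plackett}, and the block argument is the usual coupon-collector bound. The multiplier used for tilted metrics is Gallager's parameter~$\rho$~\cite{gallager}.

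Section~\ref{sec:prelim} describes the model and studies the rank of the noise. Sections~\ref{sec:det} and~\ref{sec:rand} treat the deterministic and the randomised decoder, respectively. Section~\ref{sec:example} gives an example on the role of ties, and Section~\ref{sec:conclusion} concludes. The evaluation of the randomised complexity exponent and the computations with tilted distributions are in the appendices.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}

Let $\Acal=\{0,\dots,|\Acal|-1\}$. We write $\Pcal$ for the simplex of distributions on $\Acal$, $\Pcal_n$ for the set of $n$-types, $\Ph_{\zv}$ for the type of $\zv\in\Acal^n$, and $\Tcal_n(P)$ for a type class. Entropy and divergence are $H(P)$ and $D(P\|P')$, and $H(P\|P')\coloneqq H(P)+D(P\|P')$. Logarithms are natural, and $[x]_+\coloneqq\max\{x,0\}$. The relations $\doteq$, $\dotle$ and $\dotge$ hold up to a factor $e^{o(n)}$, uniformly in any sequence or type involved.

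The following estimates are standard~\cite[Chapter~2]{ck}. For $P\in\Pcal_n$ and $\Zv$ with independent entries of law $P_Z$,
\begin{equation} \label{eq:types}
|\Pcal_n|\le(n+1)^{|\Acal|},\qquad
|\Tcal_n(P)|\doteq e^{nH(P)},\qquad
\Pbb\big(\Zv\in\Tcal_n(P)\big)\doteq e^{-nD(P\|P_Z)}.
\end{equation}
By rounding, every $P\in\Pcal$ is a limit of $n$-types whose supports lie in that of $P$.

\subsection{Problem Setup}

The channel output is $\Yv=\Xv+\Zv$ modulo $|\Acal|$, where the $n$ entries of the noise $\Zv$ are independent with law $P_Z$. Fix a rate\footnote{At $R=0$ the code has one word and there is nothing to decode. For $R>\log|\Acal|$ there are more messages than words, and the formulas would give negative complexity exponents.} $0<R\le\log|\Acal|$ and put
\begin{equation*}
N\coloneqq|\Acal|^n,\qquad M\coloneqq\lfloor e^{nR}\rfloor,\qquad \Rb\coloneqq\log|\Acal|-R,
\end{equation*}
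so that $N/M\doteq e^{n\Rb}$. We take $n$ large enough that $M\ge2$.

The codewords $\Xv_1,\dots,\Xv_M$ are independent and uniform on $\Acal^n$. By symmetry, we suppose that $\Xv_1$ is sent. The sequences $\Zv_m\coloneqq\Yv-\Xv_m$, $2\le m\le M$, are then uniform and independent of each other and of $\Zv$.

\subsection{Decoding by Noise Guessing}

A metric is a function $g\colon\Pcal\to\R$. It defines a positive distribution on $\Acal^n$,
\begin{equation*}
Q(\zv)\coloneqq\frac{e^{ng(\Ph_{\zv})}}{\sum_{\vv\in\Acal^n}e^{ng(\Ph_{\vv})}}.
\end{equation*}
The deterministic decoder (subscript $d$) queries the sequences in decreasing order of $Q$, with ties ordered uniformly at random. The randomised decoder (subscript $r$) queries independent samples from $Q$. Both stop at the first query $\vv$ in the set
\begin{equation*}
\Scal\coloneqq\{\Zv,\Zv_2,\dots,\Zv_M\},
\end{equation*}
and output a message with codeword $\Yv-\vv$, chosen uniformly if there are several.

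\subsection{Decoding Metrics}

\begin{assumption} \label{ass:g}
The metric $g$ is continuous, and is normalised so that $\sum_{\vv}e^{ng(\Ph_{\vv})}\doteq1$.
\end{assumption}

The normalisation only amounts to adding a constant to $g$. By~\eqref{eq:types}, it gives
\begin{equation} \label{eq:normal}
Q(\zv)\doteq e^{ng(\Ph_{\zv})}\qquad\text{and}\qquad H(P)+g(P)\le0\quad\text{for all }P\in\Pcal.
\end{equation}
The next condition is needed only in Theorem~\ref{thm:det}.

\begin{assumption} \label{ass:ties}
Every pair $(P,P')$ with $D(P\|P_Z)<\infty$ and $g(P')\ge g(P)$ is a limit, as $n\to\infty$, of pairs of $n$-types with the same two properties.
\end{assumption}

\begin{remark} \label{rem:regular}
Optimisations over types are replaced in~\cite{mcy} by optimisations over $\Pcal$, with no stated hypothesis. Some hypothesis is necessary, since the decoders see $g$ only at rational points. We use continuity and Assumption~\ref{ass:ties} for this replacement alone. The type-level results~\eqref{eq:typelevel} and~\eqref{eq:sandwich} hold without them: the first for every $g$, and the second for every bounded normalised $g$ (boundedness is also assumed in~\cite[Appendix~H]{mcy}).

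For continuous $g$, Assumption~\ref{ass:ties} holds if $P_Z$ has full support and no local maximum value of $g$ is also a local minimum value, as with any non-constant affine $g$. Indeed, an arbitrarily small move of $P$ or $P'$ then makes the inequality strict, and a strict inequality survives rounding.
\end{remark}

Two choices of metric are of special interest, and both satisfy Assumption~\ref{ass:g}. The \emph{universal} metric is $g_H\coloneqq-H$. For the other, and whenever tilting is involved, we suppose that $P_Z$ is not uniform and has full support (otherwise the metric below is not real-valued). For $\beta\in\R$, let
\begin{equation*}
\psi(\beta)\coloneqq\log\sum_{z\in\Acal}P_Z(z)^\beta,\qquad \Pt_\beta(z)\coloneqq P_Z(z)^\beta e^{-\psi(\beta)}.
\end{equation*}
The \emph{$\alpha$-tilted} metric, $\alpha>0$, is
\begin{equation} \label{eq:tilted}
g_\alpha(P)\coloneqq-\alpha H(P\|P_Z)-\psi(\alpha)=-H(P)-D(P\|\Pt_\alpha),
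\end{equation}
and $g_1$ is the \emph{matched} metric.

The derivatives of $H(\Pt_\beta\|P_Z)$ and $H(\Pt_\beta)$ in $\beta$ are $-\sigma_\beta^2$ and $-\beta\sigma_\beta^2$, where $\sigma_\beta^2>0$ is the variance of $\log P_Z$ under $\Pt_\beta$. Hence the critical rate $R_c\coloneqq\log|\Acal|-H(\Pt_{1/2})$ lies below the capacity $C\coloneqq\log|\Acal|-H(P_Z)$. For $R_c\le R\le C$, the equation $H(\Pt_\alpha)=\Rb$ has a unique positive solution $\alpha_R$, and it lies in $[1/2,1]$.

\subsection{Error and Complexity Exponents}

For $*\in\{d,r\}$, let $p_*(\zv)$ be the error probability and $q_*(\zv)$ the mean number of queries given $\Zv=\zv$, both averaged over the code. With $\bar p_*\coloneqq\E[p_*(\Zv)]$ and $\bar q_*\coloneqq\E[q_*(\Zv)]$, the exponents are
\begin{equation*}
E_*(R;g)\coloneqq\liminf_{n\to\infty}-\frac1n\log\bar p_*,\qquad
F_*(R;g)\coloneqq\limsup_{n\to\infty}\frac1n\log\bar q_*.
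\end{equation*}
Every exponent evaluated below is shown to be a true limit, that is, to be \emph{ensemble-tight}.

All the formulas can be written with the functional
\begin{equation*}
\Lambda(K,s)\coloneqq\max_{P\in\Pcal}\Big(\min\{K(P),s\}-D(P\|P_Z)\Big),
\end{equation*}
which is non-decreasing in the function $K$ and in the number $s$, and is continuous in $s$. Let $\Lambda_n$ denote the same maximum over $\Pcal_n$. Rounding shows that $\Lambda_n(K,s)\to\Lambda(K,s)$ for continuous $K$. By~\eqref{eq:types}, for any $K$ and $s$, which may depend on $n$,
\begin{equation} \label{eq:average}
\E\Big[e^{n\min\{K(\Ph_{\Zv}),\,s\}}\Big]\doteq e^{n\Lambda_n(K,s)}.
\end{equation}
The optimal exponents will turn out to be
\begin{equation*}
F^\star\coloneqq\Lambda(H,\Rb),\qquad
E^\star\coloneqq\Rb-F^\star=\min_{P\in\Pcal}\Big(D(P\|P_Z)+\big[\Rb-H(P)\big]_+\Big).
\end{equation*}

\subsection{Interlude: The Rank of the Noise}

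Define
\begin{equation*}
\Gamma_d(\zv)\coloneqq\big|\{\vv : Q(\vv)\ge Q(\zv)\}\big|,\qquad
\Gamma_r(\zv)\coloneqq\sum_{\vv}\min\Big\{1,\frac{Q(\vv)}{Q(\zv)}\Big\},
\end{equation*}
and $\kappa_*(\zv)\coloneqq\min\{\Gamma_*(\zv),N/M\}$.

\begin{lemma}[Non-asymptotic bounds] \label{lem:rank}
For every $\zv$ and $*\in\{d,r\}$,
\begin{equation*}
\frac{\kappa_*(\zv)}{32}\le\frac NM\,p_*(\zv)\le\kappa_*(\zv),
\qquad\text{and}\qquad
\frac{\kappa_d(\zv)}{16}\le q_d(\zv)\le2\kappa_d(\zv).
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Let the queries continue without stopping, and let $G$ count the distinct sequences queried up to and including the first appearance of $\zv$. We drop $\zv$ and $*$ from the notation, and first show that $\gamma\coloneqq\E[G]$ satisfies
\begin{equation} \label{eq:moments}
\Gamma/2\le\gamma\le\Gamma,\qquad \E[G^2]\le3\gamma^2.
\end{equation}
For the deterministic decoder this is clear, as $G$ is uniform on an interval of positive integers ending at $\Gamma$.

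For the randomised decoder, $\vv$ is counted in $G$ with probability $\pi_{\vv}=Q(\vv)/(Q(\vv)+Q(\zv))$ if $\vv\ne\zv$, and $\pi_{\zv}=1$. Summing over $\vv$ gives the bounds on $\gamma$. Three distinct sequences $\vv,\wv,\zv$ first appear in this order with probability
\begin{equation*}
\frac{Q(\vv)}{Q(\vv)+Q(\wv)+Q(\zv)}\cdot\frac{Q(\wv)}{Q(\wv)+Q(\zv)}\le\pi_{\vv}\pi_{\wv}.
\end{equation*}
So any $\vv\ne\wv$ are both counted with probability at most $2\pi_{\vv}\pi_{\wv}$ (trivially, if one of them is $\zv$). Thus $\E[G^2]\le\gamma+2\gamma^2\le3\gamma^2$.

Next, some $\Zv_m$ with $m\ge2$ is among the $G$ counted sequences with probability
\begin{equation*}
\varepsilon\coloneqq\E\big[1-(1-G/N)^{M-1}\big].
\end{equation*}
If this happens, the decoder stops at a wrong or at a shared codeword, and errs with probability at least $1/2$. Otherwise it is correct. Hence $\varepsilon/2\le p\le\varepsilon$.

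Put $X\coloneqq(M-1)G/N$ and $\mu\coloneqq\E[X]$. Then
\begin{equation*}
\frac X{1+X}\le1-e^{-X}\le1-(1-G/N)^{M-1}\le\min\{1,X\}.
\end{equation*}
The upper bound gives $\varepsilon\le\min\{1,\mu\}$. The lower bound, the Cauchy--Schwarz inequality and~\eqref{eq:moments} give
\begin{equation*}
\varepsilon\ge\E\Big[\frac X{1+X}\Big]\ge\frac{\mu^2}{\E[X(1+X)]}\ge\frac{\mu}{1+3\mu}\ge\frac14\min\{1,\mu\}.
\end{equation*}
Since $M\Gamma/(4N)\le\mu\le M\Gamma/N$, we obtain $\kappa/16\le(N/M)\varepsilon\le\kappa$, and the bounds on $p$ follow.

Finally, the deterministic decoder makes more than $t$ queries exactly when $t<G$ and its first $t$ queries miss $\Zv_2,\dots,\Zv_M$. Therefore
\begin{equation*}
q_d=\E\bigg[\sum_{t=0}^{G-1}(1-t/N)^{M-1}\bigg].
\end{equation*}
The sum is at most $G$. By monotonicity, it exceeds $\int_0^G(1-t/N)^{M-1}\,\mathrm dt=\frac NM\big[1-(1-G/N)^M\big]$ by an amount in $[0,1]$. So $(N/M)\varepsilon\le q_d\le\min\{\gamma,1+N/M\}\le2\kappa$.
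\end{IEEEproof}

To evaluate $\Gamma_*$, let
\begin{equation*}
K_d(P)\coloneqq\max_{P'\in\Pcal\colon g(P')\ge g(P)}H(P'),\qquad
K_r(P)\coloneqq\max_{P'\in\Pcal}\Big(H(P')-\big[g(P)-g(P')\big]_+\Big),
\end{equation*}
and let $K_{d,n}$ and $K_{r,n}$ be the same maxima over $P'\in\Pcal_n$. Grouping the sequences $\vv$ by type gives $\Gamma_*(\zv)\doteq\exp\big(nK_{*,n}(\Ph_{\zv})\big)$. Lemma~\ref{lem:rank} and~\eqref{eq:average} now yield, for an arbitrary metric $g$,
\begin{equation} \label{eq:typelevel}
\bar q_d\doteq e^{n\Rb}\,\bar p_d\doteq e^{n\Lambda_n(K_{d,n},\Rb)},\qquad
e^{n\Rb}\,\bar p_r\doteq e^{n\Lambda_n(K_{r,n},\Rb)}.
\end{equation}
In particular, $E_d(R;g)+F_d(R;g)=\Rb$ for every metric.

\section{Deterministic Decoding} \label{sec:det}

By the last identity, the two deterministic exponents can be treated together.

\begin{theorem}[Mismatched; {\cite[Theorems~2 and~7]{mcy}}] \label{thm:det}
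Under Assumptions~\ref{ass:g} and~\ref{ass:ties}, we have $F_d(R;g)=\Lambda(K_d,\Rb)$ and
\begin{equation*}
E_d(R;g)=\Rb-\Lambda(K_d,\Rb)=\min_{P,P'\colon g(P')\ge g(P)}\Big(D(P\|P_Z)+\big[\Rb-H(P')\big]_+\Big).
\end{equation*}
\end{theorem}

\begin{IEEEproof}
The quantity $\Lambda(K_d,\Rb)$ is the maximum of the continuous function $\min\{H(P'),\Rb\}-D(P\|P_Z)$ over the compact set of pairs in Assumption~\ref{ass:ties}. The same maximum over pairs of $n$-types is $\Lambda_n(K_{d,n},\Rb)$, which converges to $\Lambda(K_d,\Rb)$ by that assumption. Now apply~\eqref{eq:typelevel}.
\end{IEEEproof}

\begin{theorem}[$\alpha$-tilted and universal; {\cite[Theorems~3, 4, 8 and~9]{mcy}}] \label{thm:det-special}
If $g=g_H$, or $g=g_\alpha$ with $\alpha>0$, then $F_d(R;g)=F^\star$ and $E_d(R;g)=E^\star=\Rb-F^\star$. In terms of tilted distributions,
\begin{equation} \label{eq:closed}
F^\star=
\begin{cases}
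2\psi(1/2), & R\le R_c,\\
\Rb-D(\Pt_{\alpha_R}\|P_Z), & R_c\le R\le C,\\
\Rb, & R\ge C,
\end{cases}
\end{equation}
where $2\psi(1/2)$ is the R\'enyi entropy of order $1/2$ of $P_Z$.
\end{theorem}

\begin{IEEEproof}
This is a by-product of the randomised analysis; see Appendix~\ref{app:optimal}.
\end{IEEEproof}

\section{Randomised Decoding} \label{sec:rand}

Assumption~\ref{ass:g} is in force throughout this section. Assumption~\ref{ass:ties} is not used.

\subsection{Error Exponents}

\begin{theorem}[Mismatched; {\cite[Theorem~10]{mcy}}] \label{thm:rand-error}
We have
\begin{equation} \label{eq:Er}
E_r(R;g)=\Rb-\Lambda(K_r,\Rb)
=\min_{P,P'}\Big(D(P\|P_Z)+\Big[\big[g(P)-g(P')\big]_++\Rb-H(P')\Big]_+\Big).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Rounding an optimal pair $(P,P')$ shows that $\Lambda_n(K_{r,n},\Rb)\to\Lambda(K_r,\Rb)$. Now apply~\eqref{eq:typelevel}.
\end{IEEEproof}

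\subsection{Complexity Exponents}

Given $\Scal$, the number of queries is geometric with mean $1/Q(\Scal)$. Thus $q_r(\zv)=\E[1/Q(\Scal)]$, where $\Scal=\{\zv,\Zv_2,\dots,\Zv_M\}$, and in particular $q_r(\zv)\le1/Q(\zv)$.

The incorrect codewords are likely to miss any given set that is much smaller than $N/M$, and they occupy about a fraction $M/N$ of any much larger one. The next lemma turns each statement into a bound.

\begin{lemma}[Non-asymptotic bounds] \label{lem:blocks}
Let $\zv\in\Acal^n$ and $\Bcal\subseteq\Acal^n$.
\begin{enumerate}
\item If $|\Bcal|\le N/(2M)$, then
\begin{equation} \label{eq:lower}
q_r(\zv)\ge\frac{1/4}{Q(\zv)+(M/N)\,Q(\Acal^n\setminus\Bcal)}.
\end{equation}
\item If $Q$ is constant on $\Bcal$, and $b$ is an integer with $1\le b\le|\Bcal|$, then
\begin{equation} \label{eq:upper}
q_r(\zv)\le\frac{2b}{Q(\Bcal)}+\frac{Ne^{-(M-1)b/N}}{Q(\zv)}.
\end{equation}
\end{enumerate}
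\end{lemma}

\begin{IEEEproof}
1) Let $\Ecal$ be the event that none of $\Zv_2,\dots,\Zv_M$ lies in $\Bcal$. The union bound gives $\Pbb(\Ecal)\ge1/2$. On $\Ecal$, we have $Q(\Scal)\le Q(\zv)+\sum_{m\ge2}Q(\Zv_m)\mathbf 1\{\Zv_m\notin\Bcal\}$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\frac14\le\Pbb(\Ecal)^2\le\E\Big[\frac1{Q(\Scal)}\Big]\,\E\big[Q(\Scal)\mathbf 1_{\Ecal}\big]
\le q_r(\zv)\Big(Q(\zv)+\frac MN\,Q(\Acal^n\setminus\Bcal)\Big).
\end{equation*}

2) Choose $k\coloneqq\lfloor|\Bcal|/b\rfloor\ge|\Bcal|/(2b)$ disjoint blocks of size $b$ in $\Bcal$. If $\Scal$ meets every block, then $Q(\Scal)\ge kQ(\Bcal)/|\Bcal|\ge Q(\Bcal)/(2b)$. It misses some block with probability at most $k(1-b/N)^{M-1}\le Ne^{-(M-1)b/N}$, and even then $Q(\Scal)\ge Q(\zv)$.
\end{IEEEproof}

\begin{theorem}[Mismatched; {\cite[Theorem~14]{mcy}}] \label{thm:rand-complexity}
We have
\begin{equation*}
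F_r(R;g)=\Lambda(-g,\Rb+\Phi)=\max_{P\in\Pcal}\Big(\min\big\{-g(P),\,\Rb+\Phi\big\}-D(P\|P_Z)\Big),
\end{equation*}
where
\begin{equation*}
\Phi\coloneqq\Phi(R;g)\coloneqq\min_{P'\in\Pcal\colon H(P')\ge\Rb}\big(-g(P')-H(P')\big)\ge0.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Take for $\Bcal$ all sequences of low empirical entropy in~\eqref{eq:lower}, and one type class in~\eqref{eq:upper}. Appendix~\ref{app:complexity} carries out the substitution.
\end{IEEEproof}

The quantity $\Phi$ is called $F_3$ in~\cite{mcy}. For tilted metrics, \eqref{eq:tilted} gives
\begin{equation} \label{eq:Phi-tilted}
\Phi(R;g_\alpha)=\min_{P'\colon H(P')\ge\Rb}D(P'\|\Pt_\alpha).
\end{equation}

\begin{theorem}[$\alpha$-tilted; {\cite[Theorem~15]{mcy}}] \label{thm:rand-tilted}
Let $\nu\coloneqq\Rb+\Phi(R;g_\alpha)$ and $h(\beta)\coloneqq\alpha H(\Pt_\beta\|P_Z)+\psi(\alpha)$. Then
\begin{equation*}
F_r(R;g_\alpha)=
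\begin{cases}
\psi(\alpha)+\psi(1-\alpha), & \nu\ge h(1-\alpha),\\
\psi(\alpha)+\psi(\beta)+(\alpha+\beta-1)H(\Pt_\beta\|P_Z), & h(1)\le\nu\le h(1-\alpha),\\
\nu, & \nu\le h(1),
\end{cases}
\end{equation*}
where, in the second case, $\beta$ is the unique solution of $h(\beta)=\nu$.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:tilted}.
\end{IEEEproof}

\begin{theorem}[Matched; {\cite[Theorem~16]{mcy}}] \label{thm:matched}
We have $F_r(R;g_1)=\Rb$.
\end{theorem}

\begin{IEEEproof}
For $g_1$, the objective in Theorem~\ref{thm:rand-complexity} is $\min\{H(P),\,\Rb+\Phi-D(P\|P_Z)\}$. If $H(P)>\Rb$, then $D(P\|P_Z)\ge\Phi$ by~\eqref{eq:Phi-tilted}, so the objective never exceeds $\Rb$. It equals $\Rb$ at a minimiser of~\eqref{eq:Phi-tilted}.
\end{IEEEproof}

\subsection{Discussion}

It is shown in~\cite{mcy}, by computing both exponents, that a suitable tilt avoids any trade-off between error and complexity. The following result explains this, for all metrics at once.

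\begin{proposition}[No trade-off] \label{prop:chain}
For every metric satisfying Assumption~\ref{ass:g},
\begin{equation} \label{eq:chain}
F^\star\le F_d(R;g)=\Rb-E_d(R;g)\le\Rb-E_r(R;g)\le F_r(R;g).
\end{equation}
If $F_r(R;g)\le F^\star$, then both complexity exponents equal $F^\star$, both error exponents equal $E^\star$, and all four are ensemble-tight.
\end{proposition}

\begin{IEEEproof}
On $\Pcal_n$ we have $H\le K_{d,n}$, by taking $P'=P$. We also have $K_{d,n}\le K_r$, because the penalty in $K_r$ vanishes when $g(P')\ge g(P)$. On $\Pcal$ we have $K_r\le-g$, since~\eqref{eq:normal} gives
\begin{equation*}
H(P')-\big[g(P)-g(P')\big]_+\le H(P')+g(P')-g(P)\le-g(P).
\end{equation*}
As $\Phi\ge0$, it follows that
\begin{equation*}
\Lambda_n(H,\Rb)\le\Lambda_n(K_{d,n},\Rb)\le\Lambda(K_r,\Rb)\le\Lambda(-g,\Rb+\Phi).
\end{equation*}
The first term tends to $F^\star$. The others are identified by~\eqref{eq:typelevel} and Theorems~\ref{thm:rand-error} and~\ref{thm:rand-complexity}. If the last term is at most $F^\star$, then all four terms converge to $F^\star$.
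\end{IEEEproof}

\begin{theorem}[Universal; {\cite[Theorems~13 and~17]{mcy}}] \label{thm:universal}
We have $F_r(R;g_H)=F^\star$ and $E_r(R;g_H)=E^\star$.
\end{theorem}

\begin{IEEEproof}
Here $-g=H$ and $\Phi=0$, so $F_r(R;g_H)=\Lambda(H,\Rb)=F^\star$. Proposition~\ref{prop:chain} gives the error exponent.
\end{IEEEproof}

\begin{theorem}[Optimal $\alpha$; {\cite[Theorems~12 and~18]{mcy}}] \label{thm:optimal}
Let
\begin{equation*}
\alpha^\star\coloneqq
\begin{cases}
1/2, & R\le R_c,\\
\alpha_R, & R_c\le R\le C,\\
1, & R\ge C.
\end{cases}
\end{equation*}
Then $F_r(R;g_{\alpha^\star})=\min_{\alpha>0}F_r(R;g_\alpha)=F^\star$. The function $\alpha\mapsto E_r(R;g_\alpha)$ is non-decreasing, and it equals $E^\star$ for all $\alpha\ge\alpha^\star$, in particular for all $\alpha\ge1$.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:optimal}.
\end{IEEEproof}

\section{An Example on Ties} \label{sec:example}

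The formulas of Theorem~\ref{thm:det} can fail for a continuous metric if Assumption~\ref{ass:ties} is removed. Take the binary symmetric channel with cross-over probability $0.1$, and identify $P$ with $x=P(1)$. Let
\begin{equation*}
g(x)\coloneqq c-\operatorname{dist}\big(x,\ [0,0.2]\cup\{1/\sqrt5\}\big),
\end{equation*}
with $c$ chosen for normalisation. Pick a rate such that $H(0.2)<\Rb<H(1/\sqrt5)$.

The pair $(P,P')=(0.1,1/\sqrt5)$ is feasible, so the formula predicts an error exponent of zero. However, $1/\sqrt5$ is never a type. Whenever $\Ph_{\zv}\in[0,0.2]$, we therefore have $\Gamma_d(\zv)\dotle e^{nH(0.2)}$, and $p_d(\zv)$ is exponentially small by Lemma~\ref{lem:rank}. The noise type leaves this interval with exponentially small probability. Hence $E_d(R;g)>0$. The type-level formula~\eqref{eq:typelevel} remains valid for this metric.

\section{Conclusion} \label{sec:conclusion}

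The exponents of noise-guessing decoding can be obtained without a large-deviation analysis of the random codebook. Two moments of the rank determine the error probabilities and the deterministic complexity, and two hitting estimates determine the randomised complexity. Lemmas~\ref{lem:rank} and~\ref{lem:blocks} are conditional on the noise sequence and make no use of memorylessness, so they are also available for additive channels with memory.

\appendices

\section{Proof of Theorem~\ref{thm:rand-complexity}} \label{app:complexity}

Fix $0<\delta<R$ and take $n$ large. For $s<\log|\Acal|$, let
\begin{equation*}
\phi_n(s)\coloneqq\min_{P'\in\Pcal_n\colon H(P')\ge s}\big(-g(P')-H(P')\big).
\end{equation*}
We use repeatedly that $Q(\Tcal_n(P'))\doteq e^{n(g(P')+H(P'))}$, by~\eqref{eq:types} and~\eqref{eq:normal}.

\emph{Lower bound.} Let $\Bcal\coloneqq\{\vv : H(\Ph_{\vv})<\Rb-\delta\}$. Then $|\Bcal|\dotle e^{n(\Rb-\delta)}$, so $|\Bcal|\le N/(2M)$. Moreover, $Q(\Acal^n\setminus\Bcal)\doteq e^{-n\phi_n(\Rb-\delta)}$. By~\eqref{eq:lower},
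\begin{equation*}
q_r(\zv)\dotge\exp\Big(n\min\big\{-g(\Ph_{\zv}),\ \Rb+\phi_n(\Rb-\delta)\big\}\Big).
\end{equation*}

\emph{Upper bound.} Let $\Bcal$ be the class of a type attaining $\phi_n(\Rb+\delta)$, and let $b\coloneqq\lceil n^2N/(M-1)\rceil\doteq e^{n\Rb}$. Since $|\Bcal|\dotge e^{n(\Rb+\delta)}$, we have $b\le|\Bcal|$. The last term of~\eqref{eq:upper} is at most $Ne^{-n^2}/Q(\zv)$, which is below $1$ for all $\zv$ because $g$ is bounded. Thus $q_r(\zv)\le3b/Q(\Bcal)$. Together with $q_r(\zv)\le1/Q(\zv)$, this gives
\begin{equation*}
q_r(\zv)\dotle\exp\Big(n\min\big\{-g(\Ph_{\zv}),\ \Rb+\phi_n(\Rb+\delta)\big\}\Big).
\end{equation*}

\emph{Limit.} Averaging both bounds with~\eqref{eq:average}, we find
\begin{equation} \label{eq:sandwich}
\Lambda_n\big(-g,\Rb+\phi_n(\Rb-\delta)\big)-o(1)
\le\frac1n\log\bar q_r
\le\Lambda_n\big(-g,\Rb+\phi_n(\Rb+\delta)\big)+o(1).
\end{equation}
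Let $\eta>0$. By compactness and continuity, $\phi_n(\Rb-\delta)\ge\Phi-\eta$ if $\delta$ is small enough. For the other side, move a minimiser for $\Phi$ slightly towards the uniform distribution. Since $H$ is concave and $\Rb<\log|\Acal|$, its entropy then exceeds $\Rb$, while $-g-H$ stays below $\Phi+\eta$. Rounding it to a type shows that $\phi_n(\Rb+\delta)\le\Phi+\eta$ for small $\delta$ and all large $n$.

Every limit point of $\frac1n\log\bar q_r$ therefore lies between $\Lambda(-g,\Rb+\Phi-\eta)$ and $\Lambda(-g,\Rb+\Phi+\eta)$. Letting $\eta\to0$ completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:rand-tilted}} \label{app:tilted}

Recall that $h(\beta)=-g_\alpha(\Pt_\beta)$.

\begin{lemma} \label{lem:multiplier}
Let $\alpha>0$, $\nu\in\R$, $\lambda\in[0,1]$ and $\beta=1-\lambda\alpha$. If $\min\{h(\beta),\nu\}=\lambda h(\beta)+(1-\lambda)\nu$, then
\begin{equation*}
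\Lambda(-g_\alpha,\nu)=\min\{h(\beta),\nu\}-D(\Pt_\beta\|P_Z).
\end{equation*}
\end{lemma}

\begin{IEEEproof}
For every $P$, we have $D(P\|\Pt_\beta)=\beta H(P\|P_Z)+\psi(\beta)-H(P)$. Hence
\begin{align*}
\min\{-g_\alpha(P),\nu\}-D(P\|P_Z)
&\le-\lambda g_\alpha(P)+(1-\lambda)\nu-D(P\|P_Z)\\
&=\lambda\psi(\alpha)+\psi(\beta)+(1-\lambda)\nu-D(P\|\Pt_\beta).
\end{align*}
The right-hand side is largest at $P=\Pt_\beta$, where the inequality is an equality by hypothesis.
\end{IEEEproof}

The function $h$ is continuous and strictly decreasing. In the three cases of the theorem, the hypothesis of Lemma~\ref{lem:multiplier} therefore holds with, respectively,
\begin{equation*}
\beta=1-\alpha\ \ (\lambda=1),\qquad
\beta=h^{-1}(\nu)\in[1-\alpha,1]\ \ \big(\lambda=(1-\beta)/\alpha\big),\qquad
\beta=1\ \ (\lambda=0).
\end{equation*}
Substituting $D(\Pt_\beta\|P_Z)=(1-\beta)H(\Pt_\beta\|P_Z)-\psi(\beta)$ gives the three stated values. \hfill$\blacksquare$

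\section{Proof of Theorems~\ref{thm:optimal} and~\ref{thm:det-special}} \label{app:optimal}

Take $\alpha=\alpha^\star$, $\nu=\Rb+\Phi(R;g_\alpha)$ and $\lambda=(1-\alpha)/\alpha\in[0,1]$ in Lemma~\ref{lem:multiplier}. Then $\beta=\alpha$ and $h(\beta)=H(\Pt_\alpha)$. By~\eqref{eq:Phi-tilted}, we have $\nu=\Rb$ whenever $H(\Pt_\alpha)\ge\Rb$. Consequently:
\begin{itemize}
\item if $R\le R_c$, then $\lambda=1$ and $h(\beta)\le\Rb\le\nu$;
\item if $R_c\le R\le C$, then $h(\beta)=\Rb=\nu$;
\item if $R\ge C$, then $\lambda=0$ and $h(\beta)\ge\Rb=\nu$.
\end{itemize}
In each case the lemma applies, and $\min\{h(\beta),\nu\}=\min\{h(\beta),\Rb\}$. So
\begin{equation} \label{eq:star}
F_r(R;g_{\alpha^\star})=\min\big\{H(\Pt_{\alpha^\star}),\Rb\big\}-D(\Pt_{\alpha^\star}\|P_Z)\le\Lambda(H,\Rb)=F^\star.
\end{equation}
By Proposition~\ref{prop:chain}, equality holds in~\eqref{eq:star}, all four exponents of $g_{\alpha^\star}$ are optimal, and no other $\alpha$ does better.

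The penalty in~\eqref{eq:Er} is $\alpha[H(P'\|P_Z)-H(P\|P_Z)]_+$ for the metric $g_\alpha$, so $E_r(R;g_\alpha)$ is non-decreasing in $\alpha$. It is at most $E^\star$ by~\eqref{eq:chain}, and it equals $E^\star$ at $\alpha^\star$. This proves Theorem~\ref{thm:optimal}.

All tilted metrics sort the sequences in the same way, so they all have the deterministic exponents of $g_{\alpha^\star}$, namely $F^\star$ and $E^\star$. The same values hold for $g_H$, by Theorem~\ref{thm:universal} and Proposition~\ref{prop:chain}. Finally, the middle expression in~\eqref{eq:star} is~\eqref{eq:closed}, since $H(\Pt_{1/2})-D(\Pt_{1/2}\|P_Z)=2\psi(1/2)$. This proves Theorem~\ref{thm:det-special}. \hfill$\blacksquare$

\end{document}
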